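\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\rk}{rk}
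\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}

\title{Equivariant formality of isotropy actions in arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairs $(G,K)$ of compact, connected Lie groups such that $K$ acts equivariantly formally on $G/K$ have been classified when $K$ has rank one or corank at most one. We classify them in every rank when $G$ is simple. For general $G$ we give a numerical test and settle rank two.

As an application we answer a question of Amann and Kollross. The isotropy action of the connected fixed group of two commuting automorphisms is always equivariantly formal, but this fails for three commuting involutions of each of $E_6$, $E_7$, and $E_8$.
\end{abstract}

\section{Introduction}

An action of a compact Lie group $K$ on a space $X$ is \emph{equivariantly formal} if every rational cohomology class of $X$ lifts to Borel equivariant cohomology. A basic test case is the left action of a closed, connected subgroup $K$ of a compact, connected Lie group $G$ on $G/K$. When this action is equivariantly formal, the pair $(G,K)$ is called \emph{isotropy-formal}.

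Carlson~\cite{Car} showed that the property depends only on a maximal torus $S$ of $K$ and is insensitive to finite coverings, and he decided it when $S$ is a circle. It always holds if $S$ is trivial or maximal in $G$. Carlson and He~\cite{CH} decided it in corank one, and Fok~\cite{Fok} recently gave a direct treatment of that case, with a list for simple $G$. In the intermediate ranks there are general characterizations~\cite{CF,Fok} and families of examples~\cite{GN,AK,Nos}, but to our knowledge no classification. Our main result supplies one for simple groups.

\begin{restatable}{theorem}{Main}\label{main}
Let $G$ be a compact, connected, simple Lie group and $K$ a closed, connected subgroup with maximal torus $S$ of dimension $r$, where $0<r<\rk G$. Then $(G,K)$ is isotropy-formal if and only if $S$ is as in Table~\ref{table}.
\end{restatable}

\begin{table}[ht]
\caption{Isotropy-formal tori with $0<r<\rk G$}\label{table}
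\begin{center}
\begin{tabular}{l|p{10.5cm}}
Type of $G$ & Condition on $S$\\ \hline
$A_n$, $B_n$, $C_n$ & The weight multiset $J$ is admissible.\\
$D_n$ $(n\geq4)$ & $J$ is admissible, and either $0\in J$ or the number of elements of $J$ on each root line is divisible by $4$.\\
$G_2$ & None.\\
$F_4$ & $S$ is a circle or is conjugate to some $S_{a,b,b}$.\\
$E_6$ & $S$ is conjugate to a circle in $T_4$, to some $S_{a,b,b}$, or to $T_4$.\\
$E_7$ & $S$ is a circle or is conjugate to some $S_{a,b,c}$ or to $T_4$.\\
$E_8$ & $S$ is a circle.
\end{tabular}
\end{center}
\end{table}

\begin{remarks}[How to read the table]\label{read}
(a) In the classical rows, $J$ is the multiset of weights of the Lie algebra $\fs$ of $S$ on the standard complex representation of $\fg$, regarded as real linear forms. We call $J$ \emph{admissible} if
\begin{enumerate}
\item $J$ is a union of orbits of an irreducible Weyl group $R\leq\GL(\fs)$ with distinct degrees (that is, not of type $D_{2k}$), and
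\item $\sum_{\lambda\in J}\lambda(v_d)^d\neq0$ for each degree $d$ of $R$.
\end{enumerate}
Here the \emph{test vector} $v_d$ is any point of $\fs_\C$ at which the basic invariants of $R$ of degree less than $d$ vanish and the one of degree $d$ does not. With $\zeta=e^{2\pi i/d}$, one may take $(1,\zeta,\dots,\zeta^{d-1},0,\dots,0)$ in type $A_r$ and $(1,\zeta,\dots,\zeta^{d/2-1},0,\dots,0)$ in type $B_r$. An admissible $J$ determines $R$ (Lemma~\ref{adm}). A \emph{root line} is the $(-1)$-eigenspace in $\fs^*$ of a reflection of $R$.

(b) The exceptional rows refer to the standard inclusions $F_4<E_6<E_7$ of simply-connected groups, and $T_4$ is a maximal torus of $F_4$. There is a homomorphism $\SU(3)^3\to E_6$ with finite kernel, normalized in Section~\ref{sec:exc} so that triples $(g,h,h)$ land in $F_4$. For integers $a,b,c$, not all zero, $S_{a,b,c}$ is the image of the diagonal torus of $\SU(3)$ under $t\mapsto(t^a,t^b,t^c)$.

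(c) For $r=1$, admissibility says $J=-J$, and the extra condition in type $D_n$ says that $0\in J$ or $n$ is even. Thus the table specializes to the table of circles in~\cite{Car}.
\end{remarks}

In higher rank, symmetry of the weights no longer suffices.

\begin{example}
Let a two-torus in $\SU(4k+4)$ have weights $\pm x,\pm y$ with multiplicity $k$ and $\pm x\pm y$ with multiplicity one. The symmetry group of $J$ is $W(B_2)$. At $v_4=(1,i)$ the sum of fourth powers is $4k-16$, so the pair is isotropy-formal exactly when $k\neq4$.
\end{example}

\begin{corollary}
A pair $(E_8,K)$ is isotropy-formal if and only if $\rk K\in\{0,1,8\}$. No subgroup of rank $3$ or $5$ in an exceptional group gives an isotropy-formal pair.
\end{corollary}

When $G$ is not simple we obtain a finite test rather than a list. Put $N=N_G(S)/Z_G(S)\leq\GL(\fs)$ and let $\rho$ be the number of reflections in $N$. Restrict a set of basic invariants of $G$ to $\fs$, and let $\delta$ be the least degree of a nonzero $r\times r$ minor of their Jacobian matrix.

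\begin{restatable}{theorem}{Count}\label{count}
Let $G$ be a compact, connected Lie group and $K$ a closed, connected subgroup with maximal torus $S$. Then $\rho\leq\delta$, with equality if and only if $(G,K)$ is isotropy-formal.
\end{restatable}

For a circle, the possible values $(\rho,\delta)=(0,0),(1,1),(0,1)$ are the three cases of Carlson's trichotomy. For two-dimensional tori, Proposition~\ref{ranktwo} reduces the problem for arbitrary $G$ to Theorem~\ref{main}.

Amann and Kollross~\cite{AK} asked whether $(G,(G^\Gamma)_0)$ is isotropy-formal for every abelian group $\Gamma$ of automorphisms of $G$. For finitely generated $\Gamma$ this appears as a conjecture in~\cite{Nos}. It is known when $\Gamma$ is cyclic~\cite{GN}, $\Z/2\times\Z/2$ (see~\cite{AK}, and independently Noshari's thesis), or $\Z/2\times\Z/k$~\cite{Nos}. The classification yields the following answer.

\begin{restatable}{theorem}{Autos}\label{autos}
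Let $\Gamma$ be an abelian group of automorphisms of a compact, connected Lie group $G$, and let $K=(G^\Gamma)_0$.
\begin{enumerate}
\item If $\Gamma$ is generated by two elements, or if $G$ has no simple factor of type $E$, then $(G,K)$ is isotropy-formal.
\item For each of $G=E_6,E_7,E_8$ there is a group $\Gamma\cong(\Z/2)^3$ for which it is not.
\end{enumerate}
\end{restatable}

The counterexamples thus have the least possible order and number of generators.

Section~\ref{sec:red} contains the general reductions, Section~\ref{sec:simple} the proof of Theorem~\ref{main}, and Section~\ref{sec:auto} that of Theorem~\ref{autos}. Two polynomial computations are placed in Appendix~\ref{app}. Theorem~\ref{count} and the first row of the table follow quickly from the Carlson--Fok criterion recalled below. Most of the work concerns types $D_n$, $F_4$, $E_6$, and $E_7$.

\section{Background}

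Throughout, $G$ is compact and connected, $T$ is a maximal torus containing $S$, and $W$ is the Weyl group. We write $\R[\fs]$ for the ring of polynomial functions on $\fs$, graded by polynomial degree, and set
\[
A=A(G,S)=\operatorname{im}\big(\R[\ft]^W\longrightarrow\R[\fs]\big).
\]
This is the image of $H^*(BG;\R)\to H^*(BS;\R)$, and also that of $\R[\fg]^G\to\R[\fs]$. The group $N$ consists of the restrictions of the elements of $W$ that preserve $\fs$ \cite[\S4.2]{Car}. In particular $A\subseteq\R[\fs]^N$.

We use the standard invariant theory of a finite reflection group $R$ on an $r$-dimensional space~\cite[Ch.~3]{Hum}. The invariants form a polynomial ring on $r$ homogeneous \emph{basic invariants}, whose degrees are the \emph{degrees} of $R$. The degree of their Jacobian is the number of reflections in $R$. They map the complexified space onto $\C^r$, and the fibers are the $R$-orbits. A homogeneous invariant of positive degree is \emph{indecomposable} if it is not a polynomial in invariants of lower degree. If the degrees of $R$ are distinct, it follows that test vectors exist and that, for each degree $d$ of $R$,
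\begin{equation}\label{test}
\text{an invariant $f$ of degree $d$ is indecomposable if and only if }f(v_d)\neq0.
\end{equation}
For a dihedral group of order $2m\geq6$, the test vectors $v_m$ are the nonzero isotropic vectors. The degrees of the irreducible Weyl groups are these:
\[
\begin{array}{ll@{\qquad}ll}
A_n&2,3,\dots,n+1 & F_4&2,6,8,12\\
B_n,C_n&2,4,\dots,2n & E_6&2,5,6,8,9,12\\
D_n&2,4,\dots,2n-2,\ n & E_7&2,6,8,10,12,14,18\\
G_2&2,6 & E_8&2,8,12,14,18,20,24,30.
\end{array}
\]

\subsection{Earlier work}

Topology enters the classification only through the following theorem, which sharpens results of Shiga and Takahashi. It is stated in this form in~\cite[\S2]{CH}.

\begin{theorem}[Carlson {\cite[Thm.~1.1]{Car}}, Carlson--Fok {\cite[Thm.~1.4, Prop.~3.12]{CF}}]\label{CF}
Let $K$ be a closed, connected subgroup of $G$ with maximal torus $S$. The following are equivalent:
\begin{enumerate}
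\item $(G,K)$ is isotropy-formal;
\item $(G,S)$ is isotropy-formal;
\item $N$ is generated by reflections and $A=\R[\fs]^N$.
\end{enumerate}
\end{theorem}

The last condition involves only Lie algebras, so we pass freely between locally isomorphic groups.

When $\fs$ is an intersection of root hyperplanes, Douglass and R\"ohrle~\cite{DR} characterized the equality $A=\R[\fs]^N$ by comparing exponents. Their theorem covers finitely many tori in each $T$, and the necessary condition in Lemma~\ref{basic}(3) is of the same kind as theirs. The sums in Remark~\ref{read}(a) are versions of the higher-order Dynkin indices of Okubo and Patera~\cite{OP}. In the exceptional cases we conjugate eigenvectors of Weyl group elements by comparing values of invariants, a method due to Springer~\cite{Spr}.

\section{Reductions}\label{sec:red}

\subsection{The restricted invariants}

\begin{lemma}\label{basic}\leavevmode
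\begin{enumerate}
\item $N$ is the group of all $\varphi\in\GL(\fs)$ fixing $A$ pointwise.
\item $(G,S)$ is isotropy-formal if and only if $A=\R[\fs]^R$ for some finite reflection group $R$. In that case $R=N$.
\item If $(G,S)$ is isotropy-formal, the degrees of $N$ form a submultiset of those of $W$. If moreover $G$ is simple and $r>0$, then $N$ is an irreducible Weyl group.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\varphi$ fixes $A$, then $\varphi x\in Wx$ for each $x\in\fs$, since invariants separate orbits. So $\fs$ is the union of the finitely many subspaces $\{x\in\fs:\varphi x=wx\}$, and hence equals one of them. This proves (1). The same argument shows that a finite group $R\leq\GL(\fs)$ is the full group fixing $\R[\fs]^R$, so (2) follows from Theorem~\ref{CF}.

A surjection $\R[\ft]^W\to\R[\fs]^N$ remains surjective modulo decomposables, which gives the first claim of (3). If $G$ is simple, then $N$ has no degree $1$ and at most one degree $2$, so it is irreducible. It is a Weyl group because it preserves the integral lattice of $S$.
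\end{proof}

\subsection{The reflection count}

\Count*

\begin{proof}
Let $f_1,\dots,f_n$ be the restricted basic invariants. Since $\R[\fs]$ is finite over $A$, some $r$ of them are algebraically independent, so $\delta$ is defined. Let $R$ be the subgroup generated by the reflections in $N$, with basic invariants $g=(g_1,\dots,g_r)$. Any $r$-tuple $f_I$ of the $f_i$ has the form $\Phi\circ g$ for a polynomial map $\Phi$, and
\[
\det Df_I=\big((\det D\Phi)\circ g\big)\cdot\det Dg.
\]
As $\det Dg$ has degree $\rho$, we get $\delta\geq\rho$.

If some $\det Df_I$ is nonzero of degree $\rho$, then $\det D\Phi$ is a nonzero constant. So $D\Phi(0)$ is invertible, and the entries of $f_I$ generate $\R[\fs]^R$. Hence $\R[\fs]^R\subseteq A\subseteq\R[\fs]^N\subseteq\R[\fs]^R$, and the pair is isotropy-formal. Conversely, if it is isotropy-formal, then $A=\R[\fs]^R$. Some $r$ of the $f_i$ are then basic invariants of $R$, and their Jacobian has degree $\rho$.
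\end{proof}

\subsection{Isotropy of rank two}

Let $\pi_0$ be the projection of $\fs$ to the center of $\fg$, and let $\pi_j$ ($j\geq1$) be its projections to the simple ideals $\fg_j$. Let $S_j\leq G_j$ be the torus with Lie algebra $\pi_j\fs$, and let $q_j$ be the pullback to $\fs$ of the Killing form of $\fg_j$. The algebra $A$ is generated by the linear forms that factor through $\pi_0$ and the algebras $A_j=\pi_j^*A(G_j,S_j)$. By Lemma~\ref{basic}(1), membership in $N$ can therefore be tested one factor at a time. When $\pi_j$ is injective, we regard the group $N_j$ of the pair $(G_j,S_j)$ as acting on $\fs$.

\begin{proposition}\label{ranktwo}
Let $G$ be any compact, connected Lie group and let $\dim S=2$.
\begin{enumerate}
\item If $\pi_0$ is injective, then $(G,S)$ is isotropy-formal.
\item If $\pi_0$ has rank one, then $(G,S)$ is isotropy-formal if and only if $N$ contains a reflection.
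\item If $\pi_0=0$ and two of the $q_j$ are linearly independent, then $(G,S)$ is isotropy-formal if and only if $N$ contains two reflections.
\item Otherwise every nonzero $\pi_j$ is injective. Discard the factors with $\pi_j=0$. Then $(G,S)$ is isotropy-formal if and only if there is a $j$ such that $(G_j,S_j)$ is isotropy-formal and $N_j\leq N_i$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $A$ contains a definite quadratic form, and two linearly independent quadratic forms are algebraically independent. So $\delta=0,1,2$ respectively in the first three cases, and Theorem~\ref{count} applies.

In the last case each $q_j$ is a multiple of the definite form $\sum q_j$, which gives the injectivity, and $N=\bigcap N_i$. Suppose the pair is isotropy-formal. Then $A$ has two generators, of degrees $2$ and $m\geq3$. Since the $A_j$ generate $A$, one of them contains an indecomposable element of degree $m$. It also contains $q_j$, so $A_j=A$. Thus $(G_j,S_j)$ is isotropy-formal and $N_j=N$. Conversely, the stated condition gives $N=N_j$ and $\R[\fs]^N=A_j\subseteq A$.
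\end{proof}

\section{Simple total group}\label{sec:simple}

In this section $G$ is simple and $0<r<\rk G$.

\subsection{Classical groups}

Put $p_d=\sum_{\lambda\in J}\lambda^d$, and let $A_J$ be the algebra generated by all the $p_d$. For $\SU(n)$, $\SO(2n+1)$, and $\Sp(n)$ we have $A=A_J$. For $\SO(2n)$ we have $J=\{\pm\lambda_1,\dots,\pm\lambda_n\}$ and $A=A_J[e]$, where $e=\lambda_1\cdots\lambda_n$ is the restricted Pfaffian.

\begin{lemma}\label{adm}
Let $R\leq\GL(\fs)$ be an irreducible Weyl group. Then $A_J=\R[\fs]^R$ if and only if $J$ is admissible with group $R$. In that case $R$ is the full linear symmetry group of $J$.
\end{lemma}

\begin{proof}
A linear map fixes $A_J$ if and only if it fixes $\prod_{\lambda\in J}(t-\lambda)$, that is, if and only if it preserves $J$. This gives the last assertion and lets us assume $J$ is $R$-invariant. The $p_d$ then generate $\R[\fs]^R$ exactly when they span its positive-degree part modulo decomposables. As there is one $p_d$ in each degree, this means that the degrees $d$ of $R$ are distinct and that $p_d$ is indecomposable for each of them. Now apply \eqref{test}.
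\end{proof}

With Lemma~\ref{basic}, this establishes the first row of Table~\ref{table}, and also the second when $0\in J$, since then $e=0$.

\begin{remark}
Every irreducible Weyl group $R$ with distinct degrees occurs. The $d$th powers of linear forms span all forms of degree $d$, so $\mu\mapsto\sum_{w\in R}(w\mu)(v_d)^d$ is a nonzero polynomial on $\fs^*$ for each degree $d$. Hence the orbit of a generic rational $\mu$ is admissible.
\end{remark}

In the remaining case the Pfaffian might conceivably supply a generator that the power sums miss. We show that it never does.

\begin{proposition}\label{typeD}
Let $G=\SO(2n)$ with $n\geq4$, and suppose $0\notin J$. Then $(G,S)$ is isotropy-formal if and only if $J$ is admissible and the number of elements of $J$ on each root line is divisible by $4$.
\end{proposition}

\begin{proof}
Consider a reflection that preserves $J$ and has root line $\R\alpha$. Write $e=\alpha^ke'$, where $k$ is the number of $\lambda_i$ in $\R\alpha$. The reflection sends $e$ to $\pm e$, hence $e'$ to $\pm e'$. The second sign is $+$, because $e'$ does not vanish identically on the mirror. So the reflection fixes $e$ if and only if $k$ is even, that is, if and only if the number $2k$ of elements of $J$ on $\R\alpha$ is divisible by $4$. Call this the \emph{parity condition}. If $J$ is admissible and the parity condition holds, then $e\in\R[\fs]^R=A_J$, and the pair is isotropy-formal.

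Conversely, suppose $A=\R[\fs]^N$ with $N$ an irreducible Weyl group. Then $N$ preserves $J$ and the parity condition holds for its root lines. By Lemma~\ref{adm}, it remains to prove $e\in A_J$. Assume $e\notin A_J$. All elements of $A$ of degree less than $n$ lie in $A_J$, so $e$ is indecomposable and $n$ is a degree of $N$. In particular $|J|=2n\leq2h$, where $h$ is the largest degree of $N$.

By Lemma~\ref{basic}(3), any odd or repeated degree of $N$ equals $n$. Since $n\geq4$ and $n>r$, this excludes $A_r$ for $r\geq2$, $D_r$, and $E_6$. Type $A_1$ is excluded because $n\neq2$. The remaining types have distinct, even degrees. It is therefore enough to show that $p_n$ is indecomposable: then $e$ is a multiple of $p_n$ modulo decomposables, so $e\in A_J$, a contradiction.

\emph{Types $E_7$, $E_8$, $F_4$.} The smallest nonzero orbits have $56$, $240$, and $24$ elements, while $2h=36$, $60$, and $24$. So $N$ is of type $F_4$ and $J$ is a single orbit of size $24$. Such an orbit consists of multiples of roots, two on each line that it meets. This violates the parity condition.

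\emph{Type $B_r$ with $r\geq3$.} Here $2h=4r$. The orbit of a vector with $k$ nonzero coordinates has at least $2^k\binom rk$ elements, and at least twice as many if their absolute values are not all equal. Up to scale, the nonzero orbits with at most $4r$ elements are thus
\[
\{\pm x_i\},\qquad \{\pm x_i\pm x_j\}\ \ (r=3),\qquad \{\pm x_1\pm\dots\pm x_r\}\ \ (r=3,4).
\]
If $J$ consists of orbits of the first kind, then $p_n$ is a positive multiple of $\sum x_i^n$, which is indecomposable. Otherwise $|J|\leq4r$ forces $J$ to be a single orbit. The second kind violates the parity condition. For the third, $n=2^{r-1}$ is $4$ or $8$, and
\[
\sum_{\lambda\in J}\exp\lambda=2^r\exp\sum_i\log\cosh x_i,\qquad
\log\cosh x=\frac{x^2}2-\frac{x^4}{12}+\frac{x^6}{45}-\frac{17x^8}{2520}+\cdots.
\]
So $p_n$ is a nonzero multiple of $\sum x_i^n$ modulo decomposables.

\emph{Types $B_2$ and $G_2$.} Now $n$ is $4$ or $6$ and $N$ is dihedral of order $2n$. Identify $\fs^*$ conformally with $\C$ so that $1$ is a rational vector on a mirror. The rational vectors, which include the weights, then form the field $\Q(\zeta)$ with $\zeta=e^{2\pi i/n}$. By \eqref{test} we must show $\sum_{z\in J}z^n\neq0$.

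If $J$ is one orbit $Nz$ of size $2n$, the sum is $n(z^n+\bar z^n)$. Were it zero, $z/\bar z$ would be a root of unity in $\Q(\zeta)$ with $n$th power $-1$. But all roots of unity in this field are powers of $\zeta$. Otherwise $J$ consists of two orbits of size $n$. Each lies on root lines, with two points on each line that it meets, so by the parity condition they lie on the same lines. They are then the orbits of $z$ and $tz$ for some real $t$, and the sum is $nz^n(1+t^n)\neq0$.
\end{proof}

\subsection{Exceptional groups}\label{sec:exc}

\begin{lemma}\label{ranks}
Let $G$ be exceptional and $(G,S)$ isotropy-formal with $2\leq r<\rk G$. Then either $N$ is of type $G_2$ and $G\in\{F_4,E_6,E_7\}$, or $N$ is of type $F_4$ and $G\in\{E_6,E_7\}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{basic}(3). Each classical irreducible Weyl group of rank at least two has a degree $3$ or $4$, and no exceptional one does. So $N$ is of type $G_2$, $F_4$, $E_6$, or $E_7$. All of these have the degree $6$, which $E_8$ lacks. Finally, $E_6$ has the degree $5$, which $E_7$ lacks.
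\end{proof}

We fix coordinates using standard branching rules (see, e.g.,~\cite{Ada,Sla}). Let $\fa=\{x\in\R^3:\sum x_i=0\}$. The map $\SU(3)^3\to E_6$ identifies a Cartan subalgebra of $E_6$ with $\ft_6=\{(x,y,z):x,y,z\in\fa\}$, in such a way that a $27$-dimensional representation has weights
\begin{equation}\label{weights}
x_i-y_j,\qquad y_i-z_j,\qquad z_i-x_j\qquad(1\leq i,j\leq3).
\end{equation}
The triples $(g,h,h)$ map into $F_4$, whose Cartan subalgebra is $\ft_4=\{(x,y,y)\}$. On $\ft_4$ the weights \eqref{weights} become the $24$ short roots and three zeros. The $56$-dimensional representation of $E_7$ restricts to the sum of the $27$-dimensional one, its dual, and two trivial summands.

Let $P_d$ be the sum of the $d$th powers of the weights \eqref{weights}. It is $W(E_6)$-invariant, and for even $d$ it is the restriction of a real $W(E_7)$-invariant. With $\omega=e^{2\pi i/3}$ and $u=(1,\omega,\omega^2)\in\fa_\C$, put
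\[
u_{a,b,c}=(au,bu,cu),\qquad U=\{u_{a,b,c}:a,b,c\in\C\}.
\]
The Lie algebra $\{(ax,bx,cx):x\in\fa\}$ of $S_{a,b,c}$ is spanned by the real and imaginary parts of $u_{a,b,c}$. A simultaneous cyclic permutation of coordinates lies in $W(E_6)$ and acts on $U$ as $\omega$, so homogeneous invariants of degree prime to $3$ vanish on $U$. The next two lemmas are proved in Appendix~\ref{app}.

\begin{restatable}{lemma}{Ffour}\label{F4}
The restrictions of $P_2,P_6,P_8,P_{12}$ to $\ft_4$ are basic invariants of $W(F_4)$.
\end{restatable}

\begin{restatable}{lemma}{Hesse}\label{hesse}
Regard $P_6,P_9,P_{12}$ as functions of $(a,b,c)$ by evaluating them at $u_{a,b,c}$.
\begin{enumerate}
\item $P_6$ and $P_9$ are nonzero, and $P_{12}$ is not a multiple of $P_6^2$.
\item $P_6$ has no zero in $\Q^3\smallsetminus\{0\}$.
\item The map $(P_6,P_9,P_{12})\colon\R^3\to\R^3$ is surjective. Every value with second coordinate zero is attained at a point with $b=c$.
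\end{enumerate}
\end{restatable}

\begin{proposition}\label{four}
Let $G$ be $E_6$ or $E_7$ and $r=4$. Then $(G,S)$ is isotropy-formal if and only if $S$ is conjugate to $T_4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{F4}, $A(G,T_4)=\R[\ft_4]^{W(F_4)}$, so $(G,T_4)$ is isotropy-formal.

Conversely, let $(G,S)$ be isotropy-formal, so that $N$ is of type $F_4$. The characteristic polynomial of a Coxeter element of type $F_4$ is the twelfth cyclotomic polynomial. Choose eigenvectors $v\in\fs_\C$ and $v_0\in(\ft_4)_\C$ of such elements. Both elements are restrictions of elements of $W$, so every basic invariant of $W$ of degree not divisible by $12$ vanishes at $v$ and $v_0$. Only the invariant of degree $12$ is left, and it is nonzero at both points because they are nonzero. After rescaling $v$, we thus have $wv=v_0$ for some $w\in W$.

The smallest rational subspace of $\ft$ whose complexification contains $v_0$ lies in $\ft_4$ and is stable under the Coxeter element. It equals $\ft_4$, since the cyclotomic polynomial is irreducible over $\Q$. As $w\fs$ is rational and four-dimensional, $w\fs=\ft_4$.
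\end{proof}

\begin{proposition}\label{two}
Let $r=2$. For $G=E_7$, the pair $(G,S)$ is isotropy-formal if and only if $S$ is conjugate to some $S_{a,b,c}$. For $G=F_4$ or $E_6$, the same holds with $b=c$.
\end{proposition}

\begin{proof}
Let $S=S_{a,b,c}$, with $b=c$ if $G\neq E_7$. The simultaneous permutations of coordinates lie in $N$. So does $-1$, which belongs to $W(F_4)$ and to $W(E_7)$. Together these generate a group $R$ of type $G_2$, and $A\subseteq\R[\fs]^R$. The algebra $A$ contains a definite quadratic form and $P_6|_\fs$. By Lemma~\ref{hesse}(2), the latter is nonzero at the isotropic vector $u_{a,b,c}$. Hence $A=\R[\fs]^R$ by \eqref{test}, and the pair is isotropy-formal.

Conversely, let $(G,S)$ be isotropy-formal, so that $N$ is of type $G_2$. Take an orthonormal basis $\epsilon_1,\epsilon_2$ of $\fs$ with $\epsilon_1$ on a mirror, and put $v=\epsilon_1+i\epsilon_2$. One element of $W$ sends $v$ to $\bar v$, and another multiplies it by a primitive sixth root of unity. So for every real homogeneous $W$-invariant $f$,
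\begin{equation}\label{real}
f(v)\in\R,\qquad\text{and}\qquad f(v)=0\ \text{ unless }\ 6\mid\deg f.
\end{equation}
It suffices to find $w\in W$ carrying a nonzero multiple of $v$ to some $u_{a,b,c}$ with $a,b,c$ real, and with $b=c$ if $G\neq E_7$. Indeed, taking real and imaginary parts then gives $w\fs=\{(ax,bx,cx):x\in\fa\}$. This plane contains a nonzero rational vector, so $(a,b,c)$ is proportional to a triple of integers.

For $G=F_4$, Lemma~\ref{hesse}(3) gives real $a,b$ such that $P_6$ and $P_{12}$ take the same values at $u_{a,b,b}$ as at $v$. Both $P_2$ and $P_8$ vanish at these two points, so the points are conjugate by Lemma~\ref{F4}.

Now let $G$ be $E_6$ or $E_7$. Exactly three basic invariants have degree divisible by $3$, the degrees being $6,9,12$ and $6,12,18$ respectively. The others vanish on $U$, so these three have no common zero in $U\smallsetminus\{0\}$. They therefore define a finite, and hence surjective, map $U\to\C^3$. By \eqref{real}, $v$ is conjugate to a point of $U$. We replace $v$ by that point, which preserves \eqref{real}.

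The restrictions to $U$ of the real $W(E_6)$-invariants form an algebra generated by three elements of degrees $6,9,12$. By Lemma~\ref{hesse}(1), this algebra is $\R[P_6,P_9,P_{12}]$. So two points of $U$ at which $P_6,P_9,P_{12}$ agree are conjugate under $W(E_6)$. For $G=E_6$, \eqref{real} says that $P_6(v)$ and $P_{12}(v)$ are real and $P_9(v)=0$, and Lemma~\ref{hesse}(3) finishes the proof.

For $G=E_7$, the values $P_6(v)$ and $P_{12}(v)$ are again real. On $U$, the basic invariants of degrees $6$ and $12$ are polynomials in $P_6$ and $P_{12}$, and the one of degree $18$ has the form
\[
\alpha P_9^2+\beta P_6^3+\gamma P_6P_{12}\qquad(\alpha,\beta,\gamma\in\R).
\]
Here $\alpha\neq0$, because $P_6$ and $P_{12}$ have a nonzero common zero in the three-dimensional space $U$. So $P_9(v)^2$ is real by \eqref{real}. Replacing $v$ by $iv$ keeps $P_6(v)$ and $P_{12}(v)$ real and multiplies $P_9(v)$ by $i$. We may thus assume all three values are real, and Lemma~\ref{hesse}(3) applies again.
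\end{proof}

\Main*

\begin{proof}
By Theorem~\ref{CF} we may take $K=S$. The classical rows follow from Lemmas~\ref{basic} and~\ref{adm} and Proposition~\ref{typeD}. For exceptional $G$ and $r\geq2$, use Lemma~\ref{ranks} and Propositions~\ref{four} and~\ref{two}. The entries with $r=1$ are Carlson's \cite[\S4]{Car}: every circle in $G_2$, $F_4$, $E_7$, or $E_8$ gives an isotropy-formal pair, and a circle in $E_6$ does so exactly when it is conjugate into $T_4$.
\end{proof}

\section{Commuting automorphisms}\label{sec:auto}

Until the proof of Theorem~\ref{autos}, let $G$ be simple and simply-connected, $\Gamma\leq\Aut\fg$ abelian, and $S$ a maximal torus of $K=(G^\Gamma)_0$. Since $\fs$ is maximal abelian in $\fk=\fg^\Gamma$,
\begin{equation}\label{max}
\text{every element of $\fg$ that is fixed by $\Gamma$ and commutes with $\fs$ lies in $\fs$.}
\end{equation}
The following observation is familiar from the theory of gradings; compare~\cite{Eld}.

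\begin{lemma}\label{roots}
For each nonzero weight $\alpha$ of $\fs$ on $\fg_\C$, the reflection in $\ker\alpha$ lies in $N$. In particular, $(G,S)$ is isotropy-formal if $r\leq1$.
\end{lemma}

\begin{proof}
The group $\Gamma$ acts on the weight space by commuting unitary operators. Let $X$ be a common eigenvector. Then $[X,\bar X]$ is fixed by $\Gamma$ and commutes with $\fs$, so it lies in $\fs_\C$. It is nonzero, since the Killing form $B$ satisfies $B(Y,[X,\bar X])=i\alpha(Y)B(X,\bar X)$ for $Y\in\fs$. Hence $\fs$, $\operatorname{Re}X$, and $\operatorname{Im}X$ span a subalgebra $\ker\alpha\oplus\mathfrak{su}(2)$, whose Weyl group supplies the reflection. If $r=1$, this gives $\rho=\delta=1$.
\end{proof}

\begin{proposition}\label{notE}
If $G$ is not of type $E$, then $(G,S)$ is isotropy-formal.
\end{proposition}

\begin{proof}
We may assume $2\leq r<\rk G$, which disposes of $G_2$.

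For $F_4$, enlarge $\Gamma\cdot\Ad S$ to a maximal diagonalizable subgroup $M$ of $\Aut\fg_\C$. By \eqref{max}, the Lie algebra of $M$ is $\fs_\C$. Such subgroups correspond to fine gradings, and by the classification of these~\cite{DM}, \cite[Thm.~7.3]{Eld}, the character group of $M$ is $\Z^4$, $\Z\times(\Z/2)^3$, $(\Z/2)^5$, or $(\Z/3)^3$. So $r\in\{0,1,4\}$, and there is nothing to prove.

Suppose $\fg=\mathfrak{so}(8)$ and some $\gamma\in\Gamma$ has order three in $\Out\fg$. Then $\fg^\gamma$ has rank two, so $S$ is a maximal torus of $(G^\gamma)_0$. The connected fixed group of a single automorphism gives an isotropy-formal pair~\cite{GN}, so Theorem~\ref{CF} applies. If there is no such $\gamma$, the image of $\Gamma$ in $\Out\fg$ has order at most two, and after conjugation in $\Aut\fg$ it is induced by $\mathrm O(8)$.

In all remaining cases, each element of $\Gamma$ is conjugation by an operator on the standard module $V$. This operator is orthogonal for $\mathfrak{so}(n)$, symplectic for $\mathfrak{sp}(n)$, and unitary or antiunitary for $\mathfrak{su}(n)$. It commutes with $\fs$. So it preserves each weight space $V_\lambda$ if it is linear, and exchanges $V_\lambda$ with $V_{-\lambda}$ if it is antilinear.

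First let $\fg=\mathfrak{su}(n)$ with all the operators linear. By \eqref{max}, $\fs$ contains every element of $\fg$ that is scalar on each $V_\lambda$. So there are $r+1$ distinct weights $\lambda_i$, and their only linear relation is $\sum m_i\lambda_i=0$, where the $m_i$ are the multiplicities. By Lemma~\ref{roots}, the reflection in $\ker(\lambda_i-\lambda_j)$ lies in $N$ and hence permutes $J$. It can only exchange weights that agree on its mirror, so it is the transposition of $\lambda_i$ and $\lambda_j$. Thus the $m_i$ are equal, and $A=A_J$ is the ring of invariants of $W(A_r)$.

In the other cases $J=-J$. Let $\pm\lambda_1,\dots,\pm\lambda_k$ be the distinct nonzero weights. For any real $t_1,\dots,t_k$, the operator equal to $\pm it_j$ on $V_{\pm\lambda_j}$ and to $0$ on $V_0$ lies in $\fg$ and is fixed by $\Gamma$, so it lies in $\fs$. Hence $k=r$ and the $\lambda_j$ are coordinates on $\fs$. Each $\lambda_i-\lambda_j$ is a weight on $\fg_\C$, and as before the corresponding reflection transposes $\lambda_i$ and $\lambda_j$. So the $\lambda_j$ have a common multiplicity $m$, and $A_J=\R[\fs]^{W(B_r)}$.

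This algebra is $A$ unless $\fg=\mathfrak{so}(2n)$ and $V_0=0$. In that case $m\geq2$ because $r<n$, so each $2\lambda_j$ is a weight on $\fg_\C=\Lambda^2V$. Then $N$ also contains the sign changes of the coordinates, and $A\subseteq\R[\fs]^{W(B_r)}=A_J\subseteq A$.
\end{proof}

The next proof uses the description of commuting pairs by symmetries of an alcove, which for inner automorphisms can be found in Borel--Friedman--Morgan~\cite{BFM}.

\begin{proposition}\label{typeE}
If $G$ is of type $E$ and $\Gamma$ is generated by two elements, then $(G,S)$ is isotropy-formal.
\end{proposition}

\begin{proof}
Since $|\Out\fg|\leq2$, we can choose generators $\sigma,\tau$ with $\sigma$ inner. Then $\fh=\fg^\sigma$ has full rank and $\fk=\fh^\tau$. Let $\ft$ be the centralizer of $\fs$ in $\fh$. It is $\tau$-stable, and $\ft^\tau=\fs$ is central in it. So $\tau$ fixes no nonzero vector of the semisimple algebra $[\ft,\ft]$, and this forces $[\ft,\ft]=0$~\cite{BM}. Thus $\ft$ is a Cartan subalgebra of $\fh$ and of $\fg$, and no root of $\fh$ vanishes on $\fs$.

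Choose $x\in\ft$ such that $\sigma$ acts on the root space of each root $\alpha$ by $e^{2\pi i\alpha(x)}$. Because $\tau$ commutes with $\sigma$, all the numbers $\alpha(x-\tau x)$ are integers. The affine map $z\mapsto x+\tau(z-x)$ therefore permutes the hyperplanes $\{\alpha=k\}$, $k\in\Z$. The roots with $\alpha(x)\in\Z$ are those of $\fh$, so we can choose $y\in\fs$ on which none of them vanishes. For small $\varepsilon>0$, the point $x+\varepsilon y$ lies in an open alcove and is fixed by the affine map. Hence that alcove is preserved, and $\tau$ permutes the roots that are inward normals to its walls. In other words, $\tau$ acts on $\ft$ by a symmetry of the extended Dynkin diagram. Its fixed space $\fs$ is spanned by the orbit sums of nodes, and $r$ is one less than the number of orbits.

If the symmetry is trivial, then $S$ is maximal. If it has order two, then $G$ is $E_6$ or $E_7$ and there are five orbits. In both cases the extended diagram contains a stable $E_6$ diagram on which $\tau$ acts nontrivially. The four-dimensional fixed space of this involution of $E_6$ must be all of $\fs$, so $S$ is conjugate to $T_4$.

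The only other possibility is that $G=E_6$ and the symmetry has order three. Then $r=2$. If $\beta_0$ is the central node and $\beta_1,\beta_2,\beta_3$ are its neighbors, $\fs$ is spanned by the roots $\beta_0$ and $\beta_0+\beta_1+\beta_2+\beta_3$, which generate a subsystem of type $A_2$. All such subsystems of $E_6$ are conjugate, so $S$ is conjugate to $S_{1,0,0}$. Both $T_4$ and $S_{1,0,0}$ appear in Table~\ref{table}.
\end{proof}

\Autos*

\begin{proof}
(1) We reduce to simple groups, as is done for finite $\Gamma$ in~\cite{Nos}. Split $\fg$ into its center and the sums of the $\Gamma$-orbits of simple ideals. Then $\fk$ and $\fs$ split accordingly, and $A$ is the tensor product of the algebras of the summands. The center contributes a full polynomial ring.

Consider the orbit of a simple ideal $\fg_1$ with stabilizer $\Gamma_1$. Its fixed algebra is a copy of $\fg_1^{\Gamma_1}$, embedded diagonally by means of coset representatives for $\Gamma/\Gamma_1$. Isomorphisms of Lie algebras preserve rings of invariant polynomials, so this summand has the same algebra $A$ as the pair $(\fg_1,\fg_1^{\Gamma_1})$. If $\Gamma$ is generated by two elements, then so is $\Gamma_1$. The claim now follows from Propositions~\ref{notE} and~\ref{typeE} and Lemma~\ref{basic}(2).

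(2) Let $\Gamma\cong(\Z/2)^3$ be the well-known subgroup of $G_2$ that acts by sign changes on the standard basis of the octonions. It acts on $\R^7$ through its seven nontrivial characters. It therefore fixes no nonzero vector in $\R^7$ or in $\fg_2\subset\Lambda^2\R^7$. The standard decompositions
\[
\mathfrak e_8=\fg_2\oplus\mathfrak f_4\oplus(\R^7\otimes\R^{26}),\qquad
\mathfrak e_7=\fg_2\oplus\mathfrak{sp}(3)\oplus(\R^7\otimes\R^{14})
\]
show that $\fk$ is $\mathfrak f_4$ and $\mathfrak{sp}(3)$ respectively. Table~\ref{table} allows neither rank four in $E_8$ nor rank three in $E_7$.

For $E_6$, take an outer involution with fixed group $\Sp(4)/\{\pm1\}$. The block matrices
$\left(\begin{smallmatrix}I&0\\0&-I\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$
in $\Sp(4)$ square to $1$ and anticommute. So the inner automorphisms they define generate, with the outer involution, a group $\Gamma\cong(\Z/2)^3$. Its fixed algebra is the diagonal $\mathfrak{sp}(2)$. Here $r=2$ and $N$ contains $W(C_2)$, of order $8$. So $N$ is not of type $G_2$, and the pair is not isotropy-formal by Lemma~\ref{ranks}.
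\end{proof}

\begin{remark}
Isotropy-formality implies that $G/K$ is formal in the sense of rational homotopy theory~\cite[Thm.~A]{CF}. So all the spaces in Theorem~\ref{autos}(1) are formal.
\end{remark}

\appendix

\section{Power sums of the 27 weights}\label{app}

The first lemma is classical (see Mehta~\cite{Meh}). We include a short verification.

\Ffour*

\begin{proof}
In suitable coordinates the short roots are $\pm\xi_i\pm\xi_j$ for $1\leq i<j\leq4$. With $s_k=\sum\xi_i^k$ and $d$ even, the binomial theorem gives
\[
\tfrac12P_d=(8-2^{d-1})s_d+\sum_{0<k<d,\ k\text{ even}}\binom dk s_ks_{d-k}.
\]
Let $e_k$ be the elementary symmetric functions of the $\xi_i^2$. By Newton's identities, $P_2=12e_1$ and $P_6\equiv-144e_3$ modulo $e_1$. Modulo $(e_1,e_3)$,
\[
P_8\equiv80(e_2^2+12e_4),\qquad P_{12}\equiv240\,e_2(e_2^2-36e_4).
\]
So the origin is the only common complex zero of the four polynomials, and they are algebraically independent. Their degrees are those of $W(F_4)$, so they are basic invariants~\cite[\S3.12]{Hum}.
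\end{proof}

\Hesse*

\begin{proof}
Put $(X,Y,Z)=(a^3,b^3,c^3)$ and $s=X+Y+Z$, and let
\[
F=s^2-12(XY+YZ+ZX),\qquad D=(X-Y)(Y-Z)(Z-X),\qquad H=s(s^3+216XYZ).
\]
These are Maschke's invariants of the Hessian reflection group~\cite{Mas}. For $3\mid d$ we have
\[
\sum_{i,j}(a\omega^i-b\omega^j)^d=9\sum_{3\mid k}\binom dk a^{d-k}(-b)^k.
\]
Summing over the cyclic permutations of $(a,b,c)$ gives
\begin{align*}
P_6&=9\textstyle\sum_{\mathrm{cyc}}(X^2-20XY+Y^2)=18F,\\
P_9&=9\textstyle\sum_{\mathrm{cyc}}(X^3-84X^2Y+84XY^2-Y^3)=756D,\\
P_{12}&=9\textstyle\sum_{\mathrm{cyc}}(X^4-220X^3Y+924X^2Y^2-220XY^3+Y^4)=\tfrac92(19F^2-15H).
\end{align*}
This proves (1) and lets us work with $F,D,H$.

For real $a,b,c$, put $\theta=X+\omega Y+\omega^2Z$. The map $(a,b,c)\mapsto(s,\theta)$ is a bijection $\R^3\to\R\times\C$, and $\theta$ is real exactly when $b=c$. We have
\[
2|\theta|^2=\textstyle\sum_{\mathrm{cyc}}(X-Y)^2,\qquad
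\theta^3-\bar\theta^3=-3\sqrt3\,iD,\qquad
27XYZ=s^3+\theta^3+\bar\theta^3-3s|\theta|^2,
\]
and consequently
\begin{equation}\label{FDH}
F=4|\theta|^2-3s^2,\qquad D=-\tfrac2{3\sqrt3}\operatorname{Im}\theta^3,\qquad H=-9s^4-6Fs^2+16s\operatorname{Re}\theta^3.
\end{equation}

(2) Suppose $F=0$ for integers $a,b,c$ with no common factor. Then $3\mid s$. Cubes are $0$ or $\pm1$ modulo $9$, so up to order and an overall sign, $(X,Y,Z)$ is congruent to $(1,-1,0)$ or $(1,1,1)$ modulo $9$. In the first case $F\equiv3\pmod9$. In the second, $81$ divides $4|\theta|^2$ but does not divide $3s^2$. Both contradict $F=0$.

(3) Fix $p,q\in\R$ and consider the real curve
\[
C=\{(s,y):y^2=g(s)\},\qquad g(s)=\Big(\frac{p+3s^2}4\Big)^3-q^2.
\]
For $(s,y)\in C$, let $\theta$ be a cube root of $y+iq$, chosen real if $q=0$. Then $|\theta|^2=(p+3s^2)/4$. By \eqref{FDH}, at the corresponding point $(a,b,c)$ we have
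\[
F=p,\qquad D=-\tfrac2{3\sqrt3}\,q,\qquad H=\eta(s,y):=-9s^4-6ps^2+16sy.
\]
It remains to show that $\eta$ takes every real value on $C$. As $|s|\to\infty$ on $C$, the ratio $\eta/s^4$ tends to $-9\pm6\sqrt3$, where the sign is that of $sy$. Since $6\sqrt3>9$, it follows that $\eta\to\pm\infty$ with the same sign.

The function $g$ is even, and it increases without bound for $s\geq0$. If $g(0)>0$, the branch $y=\sqrt{g(s)}$, $s\in\R$, is connected. If $g(0)\leq0$, the part of $C$ with $s\geq0$ is connected, since its two branches meet at $y=0$. In either case $C$ has a connected subset with two ends on which $sy$ has opposite signs. The intermediate value theorem completes the proof.
\end{proof}

{\footnotesize
\begin{thebibliography}{BFM02}

\bibitem[Ada96]{Ada} J.~F. Adams. \emph{Lectures on exceptional Lie groups}. Univ. Chicago Press, 1996.

\bibitem[AK20]{AK} M.~Amann and A.~Kollross. Equivariant formality of the isotropy action on $(\Z_2\oplus\Z_2)$-symmetric spaces. arXiv:2002.07645.

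\bibitem[BFM02]{BFM} A.~Borel, R.~Friedman, and J.~W. Morgan. Almost commuting elements in compact Lie groups. \emph{Mem. Amer. Math. Soc.} 157, 2002.

\bibitem[BM55]{BM} A.~Borel and G.~D. Mostow. On semi-simple automorphisms of Lie algebras. \emph{Ann. of Math.} 61:389--405, 1955.

\bibitem[Car19]{Car} J.~D. Carlson. Equivariant formality of isotropic torus actions. \emph{J. Homotopy Relat. Struct.} 14:199--234, 2019.

\bibitem[CF18]{CF} J.~D. Carlson and C.-K. Fok. Equivariant formality of isotropy actions. \emph{J. Lond. Math. Soc.} 97, 2018. arXiv:1511.06228.

\bibitem[CH22]{CH} J.~D. Carlson and C.~He. Equivariant formality of corank-one isotropy actions and products of rational spheres. arXiv:2204.00135.

\bibitem[DM07]{DM} C.~Draper and C.~Mart\'in. Gradings on the Albert algebra and on $\mathfrak f_4$. arXiv:math/0703840.

\bibitem[DR12]{DR} J.~M. Douglass and G.~R\"ohrle. Invariants of reflection groups, arrangements, and normality of decomposition classes in Lie algebras. \emph{Compos. Math.} 148, 2012. arXiv:1007.1350.

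\bibitem[Eld13]{Eld} A.~Elduque. Fine gradings and gradings by root systems on simple Lie algebras. arXiv:1303.0651.

\bibitem[Fok26]{Fok} C.-K. Fok. Equivariant formality and representation theory. arXiv:2609.00448.

\bibitem[GN16]{GN} O.~Goertsches and S.~Hagh Shenas Noshari. Equivariant formality of isotropy actions on homogeneous spaces defined by Lie group automorphisms. \emph{J. Pure Appl. Algebra} 220:2017--2028, 2016.

\bibitem[Hum90]{Hum} J.~E. Humphreys. \emph{Reflection groups and Coxeter groups}. Cambridge Univ. Press, 1990.

\bibitem[Mas89]{Mas} H.~Maschke. Aufstellung des vollen Formensystems einer quatern\"aren Gruppe von 51840 linearen Substitutionen. \emph{Math. Ann.} 33:317--344, 1889.

\bibitem[Meh88]{Meh} M.~L. Mehta. Basic sets of invariant polynomials for finite reflection groups. \emph{Comm. Algebra} 16:1083--1098, 1988.

\bibitem[Nos23]{Nos} S.~Hagh Shenas Noshari. On the equivariant cohomology of $\Z_2\times\Z_k$-symmetric spaces. arXiv:2302.12151.

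\bibitem[OP83]{OP} S.~Okubo and J.~Patera. General indices of simple Lie algebras and symmetrized product representations. \emph{J. Math. Phys.} 24, 1983.

\bibitem[Sla81]{Sla} R.~Slansky. Group theory for unified model building. \emph{Phys. Rep.} 79:1--128, 1981.

\bibitem[Spr74]{Spr} T.~A. Springer. Regular elements of finite reflection groups. \emph{Invent. Math.} 25:159--198, 1974.

\end{thebibliography}
}
\end{document}
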